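\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hr}{\hookrightarrow}

\begin{document}

\title[Operators of type $(0,0)$]{A short proof of the boundedness of
pseudo-differential operators of type $(0,0)$ on Triebel-Lizorkin and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Park's endpoint estimates for
operators with symbols in $\mathcal{S}^m_{0,0}$ on $F_p^{s,q}$ and $B_p^{s,q}$,
for all $0<p,q\leq\infty$. It uses no maximal functions, atoms or interpolation
theorems, and it assumes neither the $L^2$ nor the $h^p$ boundedness of the operators.
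\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{intro}

We write $S$ and $S'$ for the Schwartz functions and the tempered distributions
on $\R^d$. The Fourier transform is normalized by
$\widehat f(\xi):=\int f(x)e^{-2\pi i x\cdot\xi}dx$, and $\la f,g\ra$ denotes
$\int f\overline{g}$ as well as its extension to $S'\times S$.

The H\"ormander class $\mathcal{S}^m_{0,0}$, $m\in\R$, consists of the smooth
functions $a$ on $\R^d\times\R^d$ such that
\begin{equation*}
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\leq C_{\alpha,\beta}(1+|\xi|)^m
\quad\text{for all }\alpha,\beta .
\end{equation*}
Such a symbol defines the operator
\begin{equation*}
T_{[a]}f(x):=\int_{\R^d}a(x,\xi)\widehat f(\xi)e^{2\pi i x\cdot\xi}d\xi,\qquad f\in S.
\end{equation*}
Its formal adjoint satisfies
$(T_{[a]}^*\varphi)^{\wedge}(\xi)=\int\overline{a(x,\xi)}\varphi(x)e^{-2\pi ix\cdot\xi}dx$,
and integration by parts shows that it is continuous on $S$. As usual, $T_{[a]}$
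then acts on $S'$ by $\la T_{[a]}f,\varphi\ra:=\la f,T_{[a]}^*\varphi\ra$.

In spaces modelled on $L^p$, these operators lose
\begin{equation*}
\gamma:=d\,\big|1/2-1/p\big|
\end{equation*}
derivatives beyond their order. The classical result of this kind is due to
Calder\'on and Vaillancourt \cite{CV} for $p=2$, to Fefferman \cite{Fe} and
Coifman and Meyer \cite{CM} for $1<p<\infty$, and to Miyachi \cite{Mi} and
P\"aiv\"arinta and Somersalo \cite{PS} for $p\leq1$.

\begin{theoremA}
If $0<p<\infty$ and $a\in\mathcal{S}^{-\gamma}_{0,0}$, then $T_{[a]}$ is bounded
on the local Hardy space $h^p=F_p^{0,2}$.
\end{theoremA}

Park treated the whole Triebel-Lizorkin and Besov scales, first for type
$(\rho,\rho)$ with $0<\rho<1$ in \cite{Park0} and then for type $(0,0)$ in
\cite{Park}. The purpose of this note is to give a simpler proof of the two
boundedness theorems of \cite{Park}.

\begin{theorem}[Park]\label{main}
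Let $a\in\mathcal{S}^m_{0,0}$, $0<p,q,t\leq\infty$ and $s_1,s_2\in\R$. The operator
$T_{[a]}:F_p^{s_1,q}\to F_p^{s_2,t}$ is bounded under each of the following conditions:
\begin{enumerate}
\item $s_2<s_1-m-\gamma$;
\item $s_2=s_1-m$, $p=2$ and $q\leq2\leq t$;
\item $s_2=s_1-m-\gamma$, $0<p<2$ and $t\geq p$;
\item $s_2=s_1-m-\gamma$, $2<p\leq\infty$ and $q\leq p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Park]\label{main2}
Let $a\in\mathcal{S}^m_{0,0}$, $0<p,q,t\leq\infty$ and $s_1,s_2\in\R$. The operator
$T_{[a]}:B_p^{s_1,q}\to B_p^{s_2,t}$ is bounded under each of the following conditions:
\begin{enumerate}
\item $s_2<s_1-m-\gamma$;
\item $s_2=s_1-m-\gamma$ and $q\leq t$.
\end{enumerate}
\end{theorem}

The necessity of the conditions is the subject of separate theorems in
\cite{Park}, which we do not revisit.

The only earlier proof of Theorem \ref{main} known to us is the original one. It
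splits the symbol into three paradifferential pieces and takes Theorem A as an
input. The range $p\leq1$ is then handled by the $\varphi$-transform and an atomic
decomposition, and $1<p<2$ by duality. The range $p>2$ requires an estimate from
$L^\infty$ to local $L^2$ averages, together with a vector-valued sharp maximal
function and complex interpolation if $p<\infty$, and with a maximal inequality
adapted to $F_\infty^{s,q}$ if $p=\infty$.

Our proof makes only one estimate on the operator, the same for all exponents. Let
$X_p^{s,q}$ be the Besov space in which $L^p$ is replaced by the amalgam of local
$L^2$ and global $\ell^p$. An operator of type $(0,0)$ moves position and frequency
by essentially bounded amounts, so it maps $X_p^{s+m,q}$ to $X_p^{s,q}$ without loss
(Lemma \ref{operator}). The loss $\gamma$ and the conditions on $q$ and $t$ come
entirely from embeddings (Lemma \ref{embed}). The two difficult cases, (3) and (4)
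of Theorem \ref{main}, reduce to the chains
\begin{align}
F_p^{s_1,\infty}\hr X_p^{s_1-\gamma,p}&\xrightarrow{\ T_{[a]}\ }X_p^{s_2,p}\hr F_p^{s_2,p},
&&0<p<2,\label{chain1}\\
F_p^{s_1,p}\hr X_p^{s_1,p}&\xrightarrow{\ T_{[a]}\ }X_p^{s_2+\gamma,p}\hr F_p^{s_2,t},
&&2<p\leq\infty.\label{chain2}
\end{align}
The first arrow of \eqref{chain1} and the last arrow of \eqref{chain2} are
localized forms of the embeddings of Jawerth \cite{Ja} and Franke \cite{Fr}. We
prove them as well.

Several of the ideas are borrowed. Passing through amalgam spaces is the method of
Kato, Miyachi and Tomita \cite{KMT} for $h^p$ estimates, and Shida \cite{Sh} applied
it to multilinear operators on Besov spaces. Embeddings between amalgam spaces and
Triebel-Lizorkin spaces are studied by localization in \cite{GWYZ,Lu}. The usual
$L^2$-based amalgam spaces agree locally with $B_2^{s,2}$, so they do not give the
cases $t<2$ in (3) and $q>2$ in (4); this is the reason for using $X_p^{s,p}$. The
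estimate \eqref{matrix} is a form of the known almost diagonalization by
time-frequency shifts, see Gr\"ochenig \cite{Gr}. The use of rearrangements to prove
the Jawerth-Franke embeddings is due to Vyb\'iral \cite{Vy}; see also Seeger and
Trebels \cite{ST}. Our contribution is the factorization
\eqref{chain1}--\eqref{chain2}, carried out with a band-limited cutoff so that every
step is elementary.

Section \ref{prelim} defines the spaces and proves the inequalities for band-limited
functions. Theorems \ref{main} and \ref{main2} are proved in Sections
\ref{proofmain} and \ref{proofmain2}.

Throughout, $\la x\ra:=1+|x|$ and $\|\cdot\|_r:=\|\cdot\|_{L^r(\R^d)}$. The indices
$j,k$ run over the nonnegative integers, $n$ over $\Z$, and $\mu,\nu$ over $\Z^d$.
The family of dyadic cubes of side $2^{-n}$ is $\mathcal{D}_n$. Implicit constants
never depend on these indices or on the function being estimated.

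\section{Preliminaries}\label{prelim}

\subsection{Function spaces}
Fix $\Phi\in S$ with $\widehat\Phi(\xi)=1$ for $|\xi|\leq1$ and $\widehat\Phi(\xi)=0$
for $|\xi|\geq2$. Put $\phi_0:=\Phi$,
$\widehat{\phi_k}(\xi):=\widehat\Phi(2^{-k}\xi)-\widehat\Phi(2^{1-k}\xi)$ for $k\geq1$,
and $\Lambda_kf:=\phi_k*f$. Then $f=\sum_k\Lambda_kf$ in $S'$. The Besov and
Triebel-Lizorkin spaces are the subspaces of $S'$ defined by
\begin{equation*}
\|f\|_{B_p^{s,q}}:=\big\|\{2^{ks}\|\Lambda_kf\|_p\}_k\big\|_{\ell^q},\qquad
\|f\|_{F_p^{s,q}}:=\big\|\,\|\{2^{ks}\Lambda_kf\}_k\|_{\ell^q}\big\|_p ,
\end{equation*}
except that for $q<p=\infty$ one takes
\begin{equation*}
\|f\|_{F_\infty^{s,q}}:=\|\Lambda_0f\|_\infty+\sup_{n\geq1,\ P\in\mathcal{D}_n}
\Big(\frac1{|P|}\int_P\sum_{k\geq n}2^{ksq}|\Lambda_kf|^q\Big)^{1/q}.
\end{equation*}
Both scales increase with $q$, we have $F_p^{s,p}=B_p^{s,p}$, and for $\epsilon>0$
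\begin{equation}\label{trivial}
B_p^{s+\epsilon,\infty}\hr B_p^{s,q}\hr B_p^{s,\infty},\qquad
B_p^{s+\epsilon,\infty}\hr F_p^{s,q}\hr B_p^{s,\infty}.
\end{equation}
These standard facts follow from the definitions once one knows that
$F_\infty^{s,q}\hr B_\infty^{s,\infty}$, and we check this after Lemma \ref{peak}.
Young's inequality for sequences will be used in the form
\begin{equation}\label{young}
\|b*c\|_{\ell^p}\leq\|b\|_{\ell^{\min(1,p)}}\|c\|_{\ell^p},\qquad 0<p\leq\infty .
\end{equation}

\subsection{Localization at unit scale}
Choose $\psi\in S$ with $\|\psi\|_2=1$ such that $\widehat\psi$ is even, nonnegative
and supported in $\{|\xi|\leq1/(8d)\}$. Then
$\psi(x)=\int\widehat\psi(\xi)\cos(2\pi x\cdot\xi)d\xi$ is real, and it is positive
on $[0,1]^d$. Let $\psi_\nu:=\psi(\cdot-\nu)$. The Fourier coefficients of the
periodic function $\sum_\nu\psi_\nu^2$ are the values of $\widehat\psi*\widehat\psi$
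on $\Z^d$, which are $1$ at the origin and $0$ elsewhere. Hence
\begin{equation}\label{partition}
\sum_\nu\psi_\nu^2=1 .
\end{equation}
Also $\|\{\psi_\nu(x)\}_\nu\|_{\ell^p}\approx1$ uniformly in $x$, so that
\begin{equation}\label{local}
\big\|\{\|\psi_\nu g\|_p\}_\nu\big\|_{\ell^p}\approx\|g\|_p,\qquad 0<p\leq\infty .
\end{equation}
The amalgam quasi-norm and the space $X_p^{s,q}\subset S'$ are defined by
\begin{equation*}
\|g\|_{W^p}:=\big\|\{\|\psi_\nu g\|_2\}_\nu\big\|_{\ell^p},\qquad
\|f\|_{X_p^{s,q}}:=\big\|\{2^{ks}\|\Lambda_kf\|_{W^p}\}_k\big\|_{\ell^q}.
\end{equation*}
H\"older's inequality for the probability measures $\psi_\nu^2dx$, followed by
\eqref{partition}, gives
\begin{equation}\label{holder}
\|g\|_p\leq\|g\|_{W^p}\quad(p\leq2),\qquad\qquad\|g\|_{W^p}\leq\|g\|_p\quad(p\geq2).
\end{equation}
Finally,
\begin{equation}\label{support}
\operatorname{supp}\widehat{\phi_k}+\operatorname{supp}\widehat\psi\subset
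\Gamma_k:=\{\xi:2^{k-1}\leq\la\xi\ra\leq2^{k+2}\}.
\end{equation}
For $f\in S'$, the function $\Lambda_kf$ and its derivatives grow at most
polynomially. Thus $\psi_\nu\Lambda_kf$ is a Schwartz function whose Fourier
transform is supported in $\Gamma_k$.

\subsection{Inequalities for band-limited functions}
Let $\mathcal{E}_k$ be the set of $u\in S$ with
$\operatorname{supp}\widehat u\subset\{|\xi|\leq2^{k+2}\}$. The decreasing
rearrangement of a measurable function $u$ is
$u^*(\tau):=\inf\{\lambda>0:|\{|u|>\lambda\}|\leq\tau\}$. Chebyshev's inequality
reads $u^*(\tau)\leq\tau^{-1/r}\|u\|_r$.

\begin{lemma}\label{peak}
There is $c>0$ such that, with $\tau_n:=c\,2^{-nd}$, every $u\in\mathcal{E}_k$
satisfies $\|u\|_\infty\leq2u^*(\tau_k)$. In particular, Nikol'skii's inequality holds:
\begin{equation}\label{nik}
\|u\|_{r_2}\lesssim2^{kd(1/r_1-1/r_2)}\|u\|_{r_1},\qquad 0<r_1\leq r_2\leq\infty .
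\end{equation}
\end{lemma}

\begin{proof}
Since $u=u*2^{(k+2)d}\Phi(2^{k+2}\cdot)$, we have
$\|\nabla u\|_\infty\lesssim2^k\|u\|_\infty$. So $|u|\geq\|u\|_\infty/2$ on a ball of
radius $\approx2^{-k}$ about a maximum point of $|u|$. This ball has measure larger
than $\tau_k$ if $c$ is small, which proves the first claim. Chebyshev's inequality
now gives \eqref{nik} for $r_2=\infty$, and the general case follows from
$\|u\|_{r_2}\leq\|u\|_\infty^{1-r_1/r_2}\|u\|_{r_1}^{r_1/r_2}$.
\end{proof}

Applying \eqref{nik} to $u=\psi(2^k(\cdot-x))\Lambda_kf\in\mathcal{E}_k$, we get
\begin{equation*}
|\Lambda_kf(x)|^q\lesssim2^{kd}\|u\|_q^q
\lesssim\sup_{P\in\mathcal{D}_k}\frac1{|P|}\int_P|\Lambda_kf|^q,\qquad q<\infty .
\end{equation*}
This gives the embedding $F_\infty^{s,q}\hr B_\infty^{s,\infty}$ mentioned above.

The next lemma contains the inequalities of Jawerth and Franke that we need. Its
proof uses that $u^*$ is decreasing, so that
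\begin{equation}\label{discrete}
\|u\|_r^r=\int_0^\infty u^*(\tau)^rd\tau\approx\sum_{n\in\Z}2^{-nd}u^*(\tau_n)^r,
\qquad 0<r<\infty .
\end{equation}

\begin{lemma}\label{JF}
Let $u_k\in\mathcal{E}_k$ for $k\geq0$. Then
\begin{align}
\sum_k2^{-k\gamma p}\|u_k\|_2^p&\lesssim\Big\|\sup_k|u_k|\Big\|_p^p
&&\text{if }\ 0<p<2,\label{J}\\
\Big\|\Big(\sum_k|u_k|^t\Big)^{1/t}\Big\|_p^p&\lesssim\sum_k2^{k\gamma p}\|u_k\|_2^p
&&\text{if }\ 0<t\leq2<p<\infty.\label{F}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{J} let $U:=\sup_k|u_k|$, and apply \eqref{discrete} to $u_k$ with $r=2$.
By Lemma \ref{peak}, the terms with $n>k$ add up to at most a constant times the term
$n=k$. Since $u_k^*\leq U^*$ and $p/2<1$, it follows that
\begin{equation*}
\|u_k\|_2^p\lesssim\Big(\sum_{n\leq k}2^{-nd}U^*(\tau_n)^2\Big)^{p/2}
\leq\sum_{n\leq k}2^{-ndp/2}U^*(\tau_n)^p .
\end{equation*}
Multiply by $2^{-k\gamma p}$ and sum in $k$. As $\gamma>0$ and $\gamma p+dp/2=d$, the
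result is $\lesssim\sum_n2^{-nd}U^*(\tau_n)^p\approx\|U\|_p^p$.

For \eqref{F} let $V:=\sum_k|u_k|^t$ and $b_k:=(2^{k\gamma}\|u_k\|_2)^t$. Split $V$
at $k=n$. We use \eqref{nik} for $k\leq n$, and the inequalities of Chebyshev and
Minkowski in $L^{2/t}$ for $k>n$:
\begin{align*}
V^*(\tau_n)&\leq\sum_{k\leq n}\|u_k\|_\infty^t
+\tau_n^{-t/2}\Big\|\sum_{k>n}|u_k|^t\Big\|_{2/t}\\
&\lesssim\sum_{k\leq n}2^{kdt/2}\|u_k\|_2^t+\sum_{k>n}2^{ndt/2}\|u_k\|_2^t .
\end{align*}
Since $\gamma=d/2-d/p$, this says that
\begin{equation*}
2^{-ndt/p}V^*(\tau_n)\lesssim
\sum_{k\leq n}2^{-(n-k)dt/p}\,b_k+\sum_{k>n}2^{-(k-n)\gamma t}\,b_k .
\end{equation*}
Take the $\ell^{p/t}$ norm in $n$. By \eqref{discrete} and \eqref{young} we obtain
$\|V\|_{p/t}\lesssim\|b\|_{\ell^{p/t}}$, which is \eqref{F}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

In this section $T:=T_{[a]}$ with $a\in\mathcal{S}^m_{0,0}$, and $0<p,q,t\leq\infty$
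and $s\in\R$ are arbitrary unless stated otherwise.

\subsection{The estimate for the operator}

\begin{lemma}\label{operator}
$T$ is bounded from $X_p^{s+m,q}$ to $X_p^{s,q}$.
\end{lemma}

\begin{proof}
Let $r:=\min(1,p,q)$ and fix an integer $N>|s|+d/r$. Put
$\psi_{\nu,\eta}(x):=e^{2\pi ix\cdot\eta}\psi_\nu(x)$ for $\eta\in\R^d$. Then
$T\psi_{\nu,\eta}(x)=e^{2\pi ix\cdot\eta}G(x)$, where
\begin{equation*}
G(x):=\int a(x,\eta+\zeta)\widehat\psi(\zeta)e^{2\pi i(x-\nu)\cdot\zeta}d\zeta .
\end{equation*}
Integration by parts in $\zeta$ gives
$|\partial^\beta G(x)|\lesssim_\beta\la\eta\ra^m\la x-\nu\ra^{-2N}$. The adjoints
$\Lambda_j^*$ have the symbols $\overline{\widehat{\phi_j}}$, which lie in
$\mathcal{S}^0_{0,0}$ uniformly in $j$. So in the same way
$\Lambda_j^*\psi_{\mu,\xi}(x)=e^{2\pi ix\cdot\xi}H(x)$ with
$|\partial^\beta H(x)|\lesssim_\beta\la x-\mu\ra^{-N}$, and by \eqref{support} we have
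$H=0$ unless $\xi\in\Gamma_j$. Since $\la\mu-\nu\ra\leq\la x-\mu\ra\la x-\nu\ra$ and
$N>d$, we have
$\|\partial^\beta(G\overline H)\|_1\lesssim_\beta\la\eta\ra^m\la\mu-\nu\ra^{-N}$ for
every $\beta$. Therefore
\begin{equation}\label{matrix}
\big|\la T\psi_{\nu,\eta},\Lambda_j^*\psi_{\mu,\xi}\ra\big|
=\big|(G\overline H)^{\wedge}(\xi-\eta)\big|
\lesssim\frac{\chi_{\Gamma_j}(\xi)\,\la\eta\ra^m}{\la\mu-\nu\ra^{N}\la\xi-\eta\ra^{2N}} .
\end{equation}

Let $f\in X_p^{s+m,q}$ and $g:=\Lambda_kf$. For $\varphi\in S$, the identity
\eqref{partition}, dominated convergence and Plancherel's theorem give
\begin{equation*}
\la g,\varphi\ra=\sum_\nu\la\psi_\nu g,\psi_\nu\varphi\ra
=\sum_\nu\int_{\Gamma_k}\widehat{\psi_\nu g}(\eta)\,\la\psi_{\nu,\eta},\varphi\ra\,d\eta .
\end{equation*}
Take $\varphi=T^*\Lambda_j^*\psi_{\mu,\xi}$, so that the left side is
$(\psi_\mu\Lambda_jTg)^{\wedge}(\xi)$. If $\xi\in\Gamma_j$ and $\eta\in\Gamma_k$, then
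$\la\eta\ra^m\approx2^{km}$ and
$\la\xi-\eta\ra\geq\max(\la\xi\ra/\la\eta\ra,\la\eta\ra/\la\xi\ra)\geq2^{|j-k|-3}$.
Hence \eqref{matrix} yields
\begin{equation*}
\big|(\psi_\mu\Lambda_jTg)^{\wedge}(\xi)\big|\lesssim2^{km-N|j-k|}
\sum_\nu\la\mu-\nu\ra^{-N}\int\la\xi-\eta\ra^{-N}\big|\widehat{\psi_\nu g}(\eta)\big|d\eta .
\end{equation*}
Take the $L^2$ norm in $\xi$ and then the $\ell^p$ quasi-norm in $\mu$. Since $N>d/r$,
Young's inequality in each variable and Plancherel's theorem show that
\begin{equation*}
\|\Lambda_jT\Lambda_kf\|_{W^p}\lesssim2^{km-N|j-k|}\|\Lambda_kf\|_{W^p}.
\end{equation*}
By the continuity of $T$ on $S'$, we have $\Lambda_jTf=\sum_k\Lambda_jT\Lambda_kf$
pointwise. As $\|\cdot\|_{W^p}^r$ is countably subadditive,
\begin{equation*}
\big(2^{js}\|\Lambda_jTf\|_{W^p}\big)^r\lesssim
\sum_k2^{-(N-|s|)|j-k|r}\big(2^{k(s+m)}\|\Lambda_kf\|_{W^p}\big)^r .
\end{equation*}
The lemma follows from \eqref{young} in $\ell^{q/r}$.
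\end{proof}

\subsection{The embeddings}

\begin{lemma}\label{embed}
The following embeddings are continuous:
\begin{enumerate}
\item $B_p^{s+\gamma,q}\hr X_p^{s,q}\hr B_p^{s,q}$ if $0<p\leq2$;
\item $B_p^{s,q}\hr X_p^{s,q}\hr B_p^{s-\gamma,q}$ if $2\leq p\leq\infty$;
\item $F_p^{s+\gamma,\infty}\hr X_p^{s,p}$ if $0<p<2$;
\item $X_p^{s,p}\hr F_p^{s-\gamma,t}$ if $2<p\leq\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{nik} to $\psi_\nu\Lambda_kf\in\mathcal{E}_k$ and take the $\ell^p$
quasi-norm in $\nu$. By \eqref{local},
\begin{equation*}
\|\Lambda_kf\|_{W^p}\lesssim2^{k\gamma}\|\Lambda_kf\|_p\quad(p\leq2),\qquad
\|\Lambda_kf\|_p\lesssim2^{k\gamma}\|\Lambda_kf\|_{W^p}\quad(p\geq2).
\end{equation*}
Together with \eqref{holder}, this proves (1) and (2).

When $q=p<\infty$, the sums in $k$ and $\nu$ can be interchanged:
\begin{equation*}
\|f\|_{X_p^{s,p}}^p=\sum_\nu\sum_k2^{ksp}\|\psi_\nu\Lambda_kf\|_2^p .
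\end{equation*}
For (3), apply \eqref{J} to $u_k=2^{k(s+\gamma)}\psi_\nu\Lambda_kf$ for each $\nu$,
and then use \eqref{local}:
\begin{equation*}
\|f\|_{X_p^{s,p}}^p\lesssim
\sum_\nu\Big\|\psi_\nu\sup_k2^{k(s+\gamma)}|\Lambda_kf|\Big\|_p^p
\approx\|f\|_{F_p^{s+\gamma,\infty}}^p .
\end{equation*}

In (4) we may assume that $t\leq2$. If $p<\infty$, use \eqref{local} and then apply
\eqref{F} to $u_k=2^{k(s-\gamma)}\psi_\nu\Lambda_kf$:
\begin{equation*}
\|f\|_{F_p^{s-\gamma,t}}^p\approx
\sum_\nu\Big\|\Big(\sum_k\big|2^{k(s-\gamma)}\psi_\nu\Lambda_kf\big|^t\Big)^{1/t}\Big\|_p^p
\lesssim\|f\|_{X_p^{s,p}}^p .
\end{equation*}
If $p=\infty$, then $\gamma=d/2$, and $\|\Lambda_0f\|_\infty$ is controlled by (2). A
cube $P\in\mathcal{D}_n$ with $n\geq1$ lies in some $\nu+[0,1]^d$, where
$\psi_\nu\gtrsim1$. So $\|\Lambda_kf\|_{L^2(P)}\lesssim\|\Lambda_kf\|_{W^\infty}$, and
H\"older's inequality gives
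\begin{align*}
\frac1{|P|}\int_P\sum_{k\geq n}2^{k(s-d/2)t}|\Lambda_kf|^t
&\leq\sum_{k\geq n}2^{-(k-n)dt/2}\big(2^{ks}\|\Lambda_kf\|_{L^2(P)}\big)^t\\
&\lesssim\|f\|_{X_\infty^{s,\infty}}^t .\qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of the proof}
Lemma \ref{operator} and parts (1) and (2) of Lemma \ref{embed} show that
\begin{equation}\label{besov}
T:B_p^{s_1,q}\to B_p^{s_1-m-\gamma,q}\quad\text{is bounded for all }0<p,q\leq\infty .
\end{equation}
Case (1) of Theorem \ref{main} follows from \eqref{besov} with $q=\infty$ and from
\eqref{trivial}. Case (2) follows from \eqref{besov} with $p=q=2$, because
$F_2^{s_1,q}\hr B_2^{s_1,2}$ and $B_2^{s_2,2}\hr F_2^{s_2,t}$ when $q\leq2\leq t$.

In the remaining cases $s_2=s_1-m-\gamma$. Since $F_p^{s,p}=B_p^{s,p}$, Lemma
\ref{operator} and parts (3) and (1) of Lemma \ref{embed} give the chain
\eqref{chain1}. This proves case (3), because $F_p^{s_1,q}\hr F_p^{s_1,\infty}$ for
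every $q$ and $F_p^{s_2,p}\hr F_p^{s_2,t}$ for $t\geq p$. Likewise, Lemma
\ref{operator} and parts (2) and (4) of Lemma \ref{embed} give the chain
\eqref{chain2}. This proves case (4), because $F_p^{s_1,q}\hr F_p^{s_1,p}$ for
$q\leq p$. \qed

\section{Proof of Theorem \ref{main2}}\label{proofmain2}

Case (2) is \eqref{besov} followed by $B_p^{s_2,q}\hr B_p^{s_2,t}$. Case (1) follows
from \eqref{besov} with $q=\infty$ and from \eqref{trivial}. \qed

\end{document}
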